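\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Faces of $4$-critical graphs in the torus and the Klein bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvořák and Pekárek used a computer to determine the possible face lengths of $4$-critical triangle-free toroidal graphs. We solve this problem exactly under the weaker assumption that no triangle is contractible. Apart from $4$-faces, such a graph has either four $5$-faces, or any number of $6$-faces together with one of the following: nothing else, two $5$-faces, a $7$-face and a $5$-face, or an $8$-face. All these possibilities occur, and the proof needs no computer. We also treat the Klein bottle. There, the faces of a $4$-critical triangle-free graph have length at most $8$ and satisfy $\sum_f\max(|f|-5,0)\le 4$, and both bounds are tight.
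\end{abstract}

\section{Introduction}

A graph is \emph{$4$-critical} if it is not $3$-colorable but all its proper subgraphs are. By the theorem of Grötzsch~\cite{Gro}, every planar $4$-critical graph contains a triangle, and Aksenov~\cite{Aks} proved that it contains at least four. On other surfaces one should distinguish between contractible and non-contractible short cycles, and the strongest results restrict only the former.

On the torus and the Klein bottle, the $4$-critical graphs without contractible cycles of length at most four are known. A \emph{diamond} is $K_4$ minus an edge, and its two non-adjacent vertices are its \emph{tips}. The \emph{Thomas--Walls graphs} are defined by $W_1=K_4$ and the following rule. To get $W_{n+1}$ from $W_n$, delete an edge $yz$ contained in two triangles, attach a new diamond with a tip at $z$, and join its other tip to $y$.

\begin{theorem}[Thomassen~\cite{Tho94}, Thomas and Walls~\cite{TW}]\label{thm-tw}
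Let $G$ be a $4$-critical graph drawn in the torus or the Klein bottle with no contractible cycle of length at most four. Then the surface is the Klein bottle and $G$ is a Thomas--Walls graph.
\end{theorem}

Contractible $4$-cycles make the problem harder. Youngs~\cite{You} showed that non-bipartite quadrangulations of the projective plane are not $3$-colorable, and Gimbel and Thomassen~\cite{GT} proved that every $4$-critical triangle-free graph in this surface is such a quadrangulation. For a general surface, let $S(G)$ be the multiset of those face lengths of $G$ that are at least five. Dvořák, Král', and Thomas~\cite{DKT4} bounded the sum of $S(G)$ by a large multiple of the genus when $G$ is $4$-critical, triangle-free, and has no non-contractible $4$-cycles. Dvořák and Lidický~\cite{DL3} described the approximate structure when such $4$-cycles are present. Král' and Thomas~\cite{KT} settled the case of quadrangulations of the Klein bottle. They also showed that the only $4$-critical triangle-free toroidal graph with all faces even is a certain quadrangulation. The exact face lengths for the torus were then found by a computer-assisted argument.

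\begin{theorem}[Dvořák and Pekárek~\cite{DP1}]\label{thm-dp}
For a $4$-critical triangle-free graph $G$ drawn in the torus, the possible values of $S(G)$ are exactly $\emptyset$, $\{5,5\}$, $\{5,5,5,5\}$, $\{6,5,5\}$ and $\{7,5\}$. Each such graph has representativity at least two and at least seven $4$-faces.
\end{theorem}

The same authors later described all these graphs by 186 computer-generated templates~\cite{DP2}. Unlike Theorem~\ref{thm-tw}, both results forbid non-contractible triangles, and neither applies to the Klein bottle.

Our first theorem allows non-contractible triangles and remains exact. We write $6^k$ for $k$ copies of $6$, and similarly for other lengths.

\begin{theorem}\label{thm-torus}
For a $4$-critical graph $G$ drawn in the torus without contractible triangles, the possible values of $S(G)$ are exactly $\{5,5,5,5\}$ and
$$\{6^k\},\qquad \{6^k,5,5\},\qquad \{7,6^k,5\},\qquad \{8,6^k\}\qquad (k\ge 0).$$
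If $G$ is triangle-free, then it has representativity at least two. If $G$ has representativity at least two, then $\sum_f(|f|-4)\le 4$.
\end{theorem}

Together with the result of Král' and Thomas, this gives a computer-free proof of the restrictions on $S(G)$ and on representativity in Theorem~\ref{thm-dp}. We do not reprove the bound on the number of $4$-faces. It fails in the wider class, since $K_4$ can be drawn with one $4$-face and one $8$-face.

Our second theorem concerns the Klein bottle. A cycle or a simple closed curve is \emph{meridional} if it is two-sided and non-separating.

\begin{theorem}\label{thm-klein}
Let $G$ be a $4$-critical graph with a $2$-cell drawing in the Klein bottle without contractible triangles. If $G$ has a meridional triangle, then $S(G)$ is one of the multisets of Theorem~\ref{thm-torus}. Otherwise, and in particular if $G$ is triangle-free, $S(G)$ is one of
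$$\{8\},\quad\{7,7\},\quad\{7,6,5\},\quad\{7,5,5,5\},\quad\{7,5\},\quad\{6^k,5^{2m}\}\ \ (0\le k\le 4,\ m\ge 0).$$
The multisets $\{8\}$, $\{7,7\}$, and $\{6^4,5^{2m}\}$ for every $m\ge 0$ are realized by triangle-free graphs.
\end{theorem}

Drawings that are not $2$-cell come from quadrangulations of the projective plane (Corollary~\ref{cor-noncell}). Hence the faces of every $4$-critical triangle-free graph in the Klein bottle have length at most $8$ and satisfy $\sum_f\max(|f|-5,0)\le 4$. Both bounds are tight, and the number of $5$-faces cannot be bounded. We have not determined exactly which of the remaining multisets in Theorem~\ref{thm-klein} occur.

\subsection{Reductions of $4$-faces and non-contractible triangles}

As in~\cite{DKT4,DP1}, we identify two opposite vertices of a $4$-face, pass to a critical subgraph, and compare the faces. In~\cite{DP1} this is done only when no triangle arises, and the graphs where it is impossible are enumerated by computer. We let triangles arise. The price is that a face may visit a vertex twice, and then reversing the reduction can lengthen it by four instead of two.

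We use two tools to deal with this. First, meridional triangles cut the graph into cylinders. The colorings of each cylinder give a set of bijections between two triangles, and the product of these sets must be small. Chains of cylinders were studied in a related way by Dvořák and Lidický~\cite{DL1}. Second, a $4$-face has two diagonals. The subgraphs responsible for the two reductions cover the whole graph, which lets us count its edges by inclusion and exclusion.

\section{Preliminaries}

Graphs are simple unless we call them multigraphs. A \emph{coloring} is a proper coloring by $\mathbb{Z}_3$. The \emph{representativity} of a drawing is the least number of points in which a non-contractible closed curve meets it. The \emph{excess} of a set of $2$-cell faces is the sum of $|f|-4$ over its members. Let
$$\mu(G)=4|V(G)|-2|E(G)|.$$
By Euler's formula, the excess of all faces of a $2$-cell drawing is $\mu(G)-8$ in the sphere, $\mu(G)-4$ in the projective plane, and $\mu(G)$ in the torus and the Klein bottle. In particular, a non-complete plane graph with at most one triangle has $\mu\ge 8$. Also,
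\begin{equation}\label{eq-mod}
\mu(K_1\cup K_2)=\mu(K_1)+\mu(K_2)-\mu(K_1\cap K_2).
\end{equation}

Let $C$ be a proper subgraph of $G$, whose vertices we call \emph{precolored}. We say that $G$ is \emph{$C$-critical} if each proper subgraph of $G$ containing $C$ has a coloring whose restriction to $C$ does not extend to $G$. Thus $4$-critical means $\emptyset$-critical. Vertices that are not precolored have degree at least three. We also recall that no clique separates a $4$-critical graph.

Let $g$ be a $2$-cell face of a subgraph of $G$ that is not a face of $G$. Cutting along the boundary of $g$ turns the part of $G$ in the closure of $g$ into a plane graph with an outer cycle of length $|g|$. We call it the \emph{filling} of $g$. Suppose $G$ is $C$-critical and $g$ is disjoint from $C$. For each edge $e$ in $g$, some coloring of $G-e$ has a restriction to $C$ that does not extend to $G$. Its restriction to the boundary of $g$ then does not extend to the filling. Hence the filling is critical with respect to its outer cycle. We use this standard fact without further mention.

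We need the following known results.

\begin{theorem}[\cite{Aks,BDKLY}]\label{thm-plane}
A plane $4$-critical graph has at least four $3$-faces. If it has exactly four, then all its faces have length at most five.
\end{theorem}

\begin{theorem}[{\cite{Aks,GT}, see \cite[Theorem 12]{DKT1}}]\label{thm-five}
Let $G$ be a $C$-critical plane graph with outer cycle $C$ of length at most five, and with at most one triangle other than $C$. Then $|C|=5$, one internal face is a triangle, and all other internal faces have length four.
\end{theorem}

\begin{theorem}[{\cite{Tho03}, see \cite[Theorem 11]{DKT1}}]\label{thm-girth}
Let $G$ be a $C$-critical plane graph of girth at least five whose outer cycle $C$ is induced and has length at most ten. Then $G-V(C)$ is a tree with at most $|C|-8$ vertices, or $|C|=10$ and $G-V(C)$ is a $5$-cycle.
\end{theorem}

Write $C=c_0c_1\ldots$ in Theorem~\ref{thm-girth}. Up to symmetry, the girth forces the following. If $G-V(C)$ is an edge, then one of its ends is adjacent to $c_0,c_3$ and the other to $c_5,c_8$. If it is a $5$-cycle, then it is matched to $c_0,c_2,c_4,c_6,c_8$, and a coloring of $C$ extends unless these five vertices have the same color. In no case do two consecutive vertices of $C$ both have neighbors outside $C$.

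\begin{theorem}[Kostochka and Yancey~\cite{KY}]\label{thm-ky}
Every $4$-critical graph $G$ satisfies $5|V(G)|-3|E(G)|\le 2$.
\end{theorem}

Given a coloring, direct each edge from color $i$ to color $i+1$. For a walk $P$, let $\delta(P)$ be the number of forward edges minus the number of backward edges. The walk is \emph{monotone} if $|\delta(P)|$ equals its length $|P|$. For a closed walk, $\delta$ is divisible by three, so it is zero on $4$-cycles. An \emph{assignment} gives each face $f$ under consideration a multiple $\omega(f)$ of three with $\omega(f)\equiv|f|\pmod 2$. For a region $\Lambda$, let $\omega(\Lambda)$ be the sum over the faces in $\Lambda$. A cycle $Z$ bounding $\Lambda$ is \emph{overloaded} if $|\omega(\Lambda)|>|Z|$.

\begin{lemma}[see~\cite{DL8}]\label{lem-flow}
Let $G$ be a connected loopless plane multigraph.
\begin{itemize}
\item[(i)] If an assignment $\omega$ to all faces has sum zero and no cycle is overloaded, then $G$ has a coloring in which $\delta=\omega(f)$ on the boundary of each face $f$.
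\item[(ii)] Suppose a coloring of the outer cycle $C$ does not extend to $G$. Let $\omega$ be an assignment to the internal faces with sum $\delta(C)$ and with no overloaded cycle. Then some path $Q$ through the interior joins two vertices of $C$ so that
$$|\delta(P)-\omega(\Lambda)|\ge|Q|+2,$$
where $P$ is either subpath of $C$ between the ends of $Q$, and $\Lambda$ is the region bounded by $P\cup Q$.
\end{itemize}
\end{lemma}

Both parts are the max-flow min-cut theorem in the dual graph with unit capacities. By parity, the edges not used by an integral flow form an even subgraph, so the flow can be made nowhere-zero.

\section{$4$-faces in critical graphs}

Let $G$ be a $C$-critical graph drawn in a surface, with a $4$-face $f$ bounded by the cycle $\partial f=u_1vu_2x$. The pairs $\{u_1,u_2\}$ and $\{v,x\}$ are the \emph{diagonals} of $f$. Suppose $u_1$ and $u_2$ are non-adjacent. The \emph{deflation} at $\{u_1,u_2\}$ is the multigraph $G'$ obtained by identifying them inside $f$ to a vertex $u$, so that $f$ collapses to the path $vux$. A \emph{reduction} is a minimal subgraph $H\subseteq G'$ containing the image of $C$ such that the same colorings of this image extend to $H$ and to $G'$. Since $G$ is critical, $u\in V(H)$. In all our applications $H$ is connected.

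A triangle of $G'$ is \emph{new} if it is not the image of a triangle of $G$. It comes from a path of length three between $u_1$ and $u_2$ that avoids $v$ and $x$. The diagonal is \emph{safe} if there is no such path.

\begin{observation}\label{obs-new}
An open disk bounded by a new triangle contains a precolored vertex or a disk bounded by a triangle of $G$.
\end{observation}
\begin{proof}
The disk contains $v$ or $x$, say $v$. It corresponds to a disk in $G$ that avoids $f$ and is bounded by a $5$-cycle through $u_1vu_2$. If $v$ is not precolored, then it has degree at least three, so this disk is not a face. Now apply Theorem~\ref{thm-five}.
\end{proof}

Obtain $H^+$ from $H$ by adding the edge $uv$ if $v\in V(H)$, and the edge $ux$ if $x\in V(H)$. The \emph{inflation} of $H$ is the subgraph $K\subseteq G$ consisting of $\partial f$ and the preimage of $H$. The faces of $K$ other than $f$ correspond to the faces of the union of $H$ with the path $vux$, and have the same lengths. Thus each face $g$ of $H^+$ corresponds to a face $g^*$ of $K$ with
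$$|g^*|=|g|+2j,$$
where $j$ is the number of the vertices $v,x$ lying inside $g$. If $j>0$, then $g^*$ is not a face of $G$, because such a vertex has degree two in $K$ and is not precolored. We say that the faces of $G$ in $g^*$ \emph{arise from} $g$, and also from the face of $H$ containing $g$. A face of $H$ or $H^+$ is \emph{clean} if no triangle of $G$ bounds a disk made of faces arising from it.

The reduction is \emph{pinched} if $j=2$ for some face $g$. In this case let $H_0=K-\{v,x\}$, so that $H$ is obtained from $H_0$ by identifying $u_1$ with $u_2$. The path $vux$ extends inside $g$ to a simple closed curve, the \emph{pinching curve}. It meets $H$ only in $u$, and in the drawing of $H_0$ it passes between $u_1$ and $u_2$ and avoids $H_0$. A vertex $u_i$ can be isolated in $H_0$ only if it is precolored, as otherwise $H$ is a copy of a proper subgraph of $G$, contrary to criticality. If neither is isolated and the pinching curve separates the surface, then $u$ is a cutvertex of $H$.

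For $|C|\le 9$, part (i) of the next lemma appears in~\cite{DP1}.

\begin{lemma}\label{lem-disk}
Let $G$ be a $C$-critical triangle-free plane graph with outer cycle $C$ of length at most ten.
\begin{itemize}
\item[(i)] The internal faces have excess at most $|C|-6$, unless $G$ is \emph{exceptional}. This means that $|C|=10$, the internal faces longer than four are six $5$-faces, and some set $X$ of five alternate vertices of $C$ is monochromatic in every coloring of $C$ that does not extend.
\item[(ii)] Suppose $|C|\in\{8,10\}$, an internal face $F$ has length $|C|-2$, and a coloring of $C$ does not extend. Then the boundary of $F$ is obtained from $C$ by replacing a monotone subpath $P$, with $|P|\ge 3$, by a path of length $|P|-2$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on the number of edges not in $C$. By Theorem~\ref{thm-five}, $|C|\ge 6$ and every $4$-cycle bounds a face.

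(i) A chord of $C$ creates two faces of length at most eight and of excess $|C|-6$ in total, and filling them only decreases the excess. So let $C$ be induced. If there is no $4$-face, we use Theorem~\ref{thm-girth}. A tree with $n$ vertices is incident with at least $2n+1$ edges, which gives the bound, and the $5$-cycle gives an exceptional graph.

Otherwise some $4$-face has a diagonal not contained in $C$. A reduction $H$ at this diagonal is $C$-critical, and it is triangle-free by Observation~\ref{obs-new}. By Grötzsch's theorem it is $2$-connected, so it is not pinched. Adding an edge to a face decreases the excess by two. Lengthening a face increases the excess by two, but a lengthened face is filled. By induction, the faces arising from a face $g$ of $H$ therefore have excess at most $|g|-4$, unless $|g|=8$ and they form an exceptional filling. If $H$ is exceptional, then by parity so is $G$.

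It remains to exclude an $8$-face $F$ of $H$ such that $F^*$ has an exceptional filling. All internal faces of $G$ outside $F^*$ would have length four. Take a coloring of the part of $G$ outside $F^*$ whose restriction to $C$ does not extend to $G$, and let $P$ be given by (ii) for $H$. The boundary of $F^*$ contains a path $P'$ with the same ends as $P$, with $|P'|\le|P|$, and with only $4$-faces between $P$ and $P'$. So $\delta(P')=\delta(P)$, and $P'$ is monotone of length at least three. Then neither set of alternate vertices of $F^*$ is monochromatic, and the coloring extends, a contradiction.

(ii) By (i), the other internal faces have length four. Assign $\delta(C)\in\{0,\pm 6\}$ to $F$ and zero to them. No cycle is overloaded. Take $P$ and $Q$ from Lemma~\ref{lem-flow}(ii) so that $F$ is not between them. Then $|Q|\le|\delta(P)|-2\le|P|-2$. Replacing $P$ by $Q$ gives a cycle of length at most $|C|-2$ around $F$. By (i) it bounds $F$, and equality holds throughout.
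\end{proof}

The computation in the second paragraph of part (i) applies in any surface.

\begin{corollary}\label{cor-refine}
Let $H$ be a reduction that is not pinched, and let $g$ be a clean $2$-cell face of $H$ or $H^+$ of length at most eight. The faces arising from $g$ have excess at most $|g|-4$, unless $|g|=8$ and they form an exceptional filling.
\end{corollary}

In the plane we can usually avoid new triangles. The following is a variant of a lemma of Borodin~\cite{Bor}.

\begin{lemma}\label{lem-safe}
Let $G$ be a plane graph with two distinguished faces. Suppose that every triangle bounds a distinguished face and that distinct triangles are at distance at least two. Suppose also that every region bounded by a $4$-cycle and containing no distinguished face is a face. Let $f$ be an undistinguished $4$-face with no safe diagonal. Then another undistinguished $4$-face has a safe diagonal consisting of a vertex of $f$ and a vertex that lies in no triangle.
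\end{lemma}
\begin{proof}
No two triangles share an edge, so the vertices of each diagonal are non-adjacent. Let $\partial f=v_0v_1v_2v_3$. By planarity, the paths of length three for the two diagonals intersect. By symmetry they are $v_0zyv_2$ and $v_1zy'v_3$, so $v_0v_1z$ is a triangle. No other triangle is within distance one of it, so $y\neq y'$ and $y'$ lies in no triangle.

The cycles $v_1zyv_2$ and $v_0zy'v_3$ bound disjoint regions avoiding the face $v_0v_1z$. One of them, say the second, is a face. Then $v_0$ has degree three. If $\{v_0,y'\}$ were not safe, then $v_1$ and $y'$ would have a common neighbor other than $z$. By planarity it would be $y$ or $v_2$, giving a forbidden triangle.
\end{proof}

\begin{lemma}\label{lem-onetri}
Let $G$ be a $C$-critical plane graph with outer cycle $C$, where $4\le|C|\le 7$. Suppose $G$ has exactly one triangle $T$, and $T$ bounds a face and meets $C$. Then the internal faces, including $T$, have excess at most $|C|-6$.
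\end{lemma}
\begin{proof}
We use induction on the number of edges not in $C$. A chord is handled as in Lemma~\ref{lem-disk}, so let $C$ be induced. Let $g$ be the internal face of $C\cup T$ not bounded by $T$. If $T$ shares an edge with $C$, then $g$ has length $|C|+1$ and is filled, and Lemma~\ref{lem-disk} applies. So assume that $T$ meets $C$ in one vertex, and $|g|=|C|+3$.

Suppose there is no internal $4$-face. The two vertices of $T-V(C)$ are consecutive on the boundary of $g$, and both have edges inside $g$. By the remarks after Theorem~\ref{thm-girth}, the filling of $g$ has a chord. It also has a further edge inside, so its excess is at most $|g|-8$ by Lemma~\ref{lem-disk}. This gives the bound.

Otherwise, Lemma~\ref{lem-safe} gives a safe diagonal. If both its vertices lie in $C$, then the other diagonal is safe by planarity. So we have a safe diagonal not contained in $C$. Its reduction $H$ is $2$-connected by Theorem~\ref{thm-plane}, hence not pinched, and its internal faces have excess at most $|C|-6$. If $H$ contains $T$, we apply Corollary~\ref{cor-refine}. If not, the internal faces of $H$ have length at most $|C|-2$, so those of its inflation have length at most $|C|$. Each filling then decreases the excess by at least two, by induction or by Lemma~\ref{lem-disk}, which compensates for the lengthening.
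\end{proof}

\section{Graphs in the cylinder}

Consider a plane graph $G$ with two faces bounded by distinct triangles $T$ and $T'$, the \emph{rings}. Removing these faces leaves a cylinder. Let $A(G)$ be the set of bijections $\pi:V(T)\to V(T')$ such that some coloring of $G$ gives $t$ and $\pi(t)$ the same color for all $t$. We say that $G$ \emph{misses} the other bijections. A bijection is \emph{even} if it preserves the direction around the cylinder, and \emph{odd} otherwise. Distinct bijections of the same parity disagree at every vertex, and bijections of different parity agree at exactly one. We say that $G$ has \emph{type $(p,q)$} if $A(G)$ contains at least $p$ bijections of one parity and at least $q$ of the other.

We call $G$ a \emph{chain} if it misses some bijection, it is $(T\cup T')$-critical or equal to $T\cup T'$, and each of its triangles separates the two ring faces. A \emph{piece} is a chain whose only triangles are the rings. By Theorem~\ref{thm-plane}, every piece is $3$-colorable and connected. The triangles of a chain are nested and cut it into pieces, and $A(G)$ is the product of the sets $A$ of these pieces. The \emph{excess} of a chain is the excess of its faces other than the rings. It equals $\mu(G)-6$.

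A \emph{hinge} is a piece consisting only of two rings with exactly one common vertex. It has one $6$-face and type $(1,1)$. By Lemma~\ref{lem-disk}, every other piece with intersecting rings has excess zero.

\begin{lemma}\label{lem-types}
A piece with disjoint rings has type $(2,0)$ if its excess is zero, and type $(2,1)$ if its excess is two.
\end{lemma}
\begin{proof}
Suppose that in some coloring the rings are the only directed cycles. Then the set of vertices reachable from one of the rings avoids the other ring. No edge leaves this set, so adding $1$ to its colors gives another coloring. Hence $A(G)$ contains a second bijection of the same parity.

We apply Lemma~\ref{lem-flow}(i), assigning zero to all faces not mentioned. If there is no $5$-face, assign $3$ and $-3$ to the rings. This gives an even bijection, and every directed cycle is a triangle. If there is a $6$-face, then assigning $-6$ to it and $3$ to both rings gives an odd bijection as well.

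Now let $F$ and $F'$ be two $5$-faces. Assign $-3$ to both and $3$ to the rings. A cycle separating $F$ and $F'$ from the rings has length at least eight by Lemma~\ref{lem-disk}. So we obtain an odd bijection, and again every directed cycle is a triangle.

To get an even bijection, assign $3$ to $T,F$ and $-3$ to $T',F'$, or do the same with $F$ and $F'$ exchanged. If both attempts fail, there are sets $X$ and $Y$ of faces, each bounded by a $4$-cycle, whose odd faces are $T,F$ and $T,F'$, respectively. The boundaries of $X\setminus Y$ and $Y\setminus X$ have odd sizes adding up to at most eight. One of them is thus a triangle separating a $5$-face from both rings, which is impossible.
\end{proof}

A chain is \emph{tame} if it has excess at most two, or excess four and type $(2,2)$. A piece is \emph{heavy} if it has disjoint rings and positive excess.

\begin{lemma}\label{lem-chain}
Let $G$ be a chain whose pieces are tame. Either $G$ has at most one heavy piece, or it has no hinge and exactly two heavy pieces, both of excess two. If $G$ has no hinge, then it is tame.
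\end{lemma}
\begin{proof}
Take two bijections of equal parity from one piece, two of equal parity from another, and one from each remaining piece. Their products form a whole parity class. So two heavy pieces force type $(3,2)$. If one of them has excess four, or if a third piece has type $(1,1)$, then $G$ misses nothing. Both claims follow.
\end{proof}

To show that all pieces are tame, we first treat those without $4$-faces and then rule out exceptional fillings.

\begin{lemma}\label{lem-base}
A piece with no $4$-face and with rings at distance at least two has excess four and misses exactly one bijection.
\end{lemma}
\begin{proof}
Suppose first that a path $ama'$ joins the rings. Together with the rings, it bounds a face of length ten in which the two occurrences of $m$ are opposite. The filling of this face has girth at least five and no chord, so Theorem~\ref{thm-girth} applies. Any five alternate boundary vertices include two adjacent vertices of $T$, which excludes the $5$-cycle. If the interior were an edge, then both its ends would be adjacent to $m$, forming a triangle. So the interior is one vertex, adjacent to $m$, to some $b\in V(T-a)$, and to some $b'\in V(T'-a')$. The excess is four, and the only missed bijection is the one with $a\mapsto b'$ and $b\mapsto a'$.

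Now suppose the distance is at least three. Fix a missed bijection $\pi$ and a minimal subgraph $G_1$ that contains the rings and misses $\pi$. Let $G_1$ have $n$ vertices and $e$ edges outside the rings. All its cycles of length at most four separate the rings, so Euler's formula gives $5n-3e\ge-6$.

Glue $T'$ to $T$ according to $\pi$. The result is a graph in the torus or the Klein bottle that is not $3$-colorable. Each vertex outside $T$ has at most one neighbor in $T$, and there is no contractible cycle of length at most four. By Theorem~\ref{thm-tw}, it contains a Thomas--Walls graph $W$. By the choice of $G_1$, the graph $W$ contains all the $n$ vertices and $e$ edges outside $T$.

Every triangle of $W$ meets $T$. Consider a diamond of $W$ whose two non-tip vertices have degree three. One of these two vertices, say $y$, lies in $T$, since otherwise both tips would. No other vertex of the diamond lies in $T$, since otherwise a vertex outside $T$ would have two neighbors in $T$. So $y$ is isolated in $W\cap T$. Some triangle of $W$ avoids $y$, so $W\cap T$ has another vertex. Consequently,
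$$2=5|V(W)|-3|E(W)|\ge(5n-3e)+10\ge 4,$$
a contradiction.
\end{proof}

\begin{lemma}\label{lem-exc}
Let $G$ be a piece, or a $4$-critical graph in the torus without contractible triangles. It is impossible that some $10$-face $g$ of a subgraph has an exceptional filling while all faces of $G$ outside $g$, except for the rings, are $4$-faces.
\end{lemma}
\begin{proof}
Let $K$ be the part of $G$ outside $g$, and let $X$ be as in Lemma~\ref{lem-disk}. The boundary of $g$ lifts to a cycle in the universal cover. Indeed, otherwise a closed curve passing through $g$ and a repeated vertex bounds a disk. Deleting the part of $K$ in this disk gives a shorter face containing six $5$-faces, contrary to Lemma~\ref{lem-disk}. In particular, consecutive members of $X$ are distinct in $G$, so $X$ represents at least three vertices.

If $G$ is a piece, then its rings are disjoint, and some coloring of $K$ realizes a bijection missed by $G$. In this coloring $X$ is monochromatic, so $\delta=0$ around $g$ and the bijection is even. We glue the rings according to it. In both cases, $K$ is now a $3$-colorable multigraph in the torus, and $X$ represents at least two vertices and is monochromatic in every coloring.

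Fix a coloring. Let $z\in X$, and let $U$ be the set of vertices reachable from $z$. If $z$ lies on no directed cycle, then no edge leaves $U$ or $U\setminus\{z\}$. Adding $1$ to the colors of either set gives two colorings that differ only at $z$, which is impossible. So each vertex of $X$ lies on a directed cycle.

As $\delta$ vanishes around all faces, the lift of $K$ to the plane has a height function $h$ that increases by one along each directed edge. Since a directed cycle exists, $h$ differs from a non-zero linear function by a bounded amount. The five lifts of $X$ around a lift of $g$ have the same height, say zero. An infinite directed path starts at each of them. Any two vertices of sufficiently large height are joined by a path with $h>0$, so all five have a neighbor in one component of $\{h>0\}$. The same holds for $\{h<0\}$. These two components and a vertex placed in the face give a $K_{3,5}$ minor in the plane, a contradiction.
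\end{proof}

A triangle is \emph{pendant at $z$} if its two vertices other than $z$ have degree two.

\begin{lemma}\label{lem-tame}
Every piece is tame. Consequently, the following holds.
\begin{itemize}
\item[$(*)$] Let $R$ be a plane graph whose only triangle $T$ bounds a face, and let $z\in V(R)\setminus V(T)$. Then the extensions to $R$ of any coloring of $T$ give $z$ at least two different colors.
\end{itemize}
\end{lemma}
\begin{proof}
To derive $(*)$, add a second ring pendant at $z$. If some bijection is missed, a minimal subgraph with the same set $A$ is a piece with disjoint rings. Being tame, it has type $(2,0)$, which gives $(*)$. This uses only pieces with at most $|V(R)|+2$ vertices, so $(*)$ is available for the smaller graphs considered below.

Let $G$ be a piece that is not tame, with as few vertices as possible. Its rings are disjoint. If an edge $e$ joins them, then either $G=T\cup T'+e$, which has excess four and type $(2,2)$, or the $8$-face of this subgraph is filled and the excess is at most two. So the rings are at distance at least two.

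By Lemmas~\ref{lem-base} and~\ref{lem-safe}, some $4$-face $f=u_1vu_2x$ has a safe diagonal $\{u_1,u_2\}$. Its reduction $H$ is a tame piece with $A(H)\subseteq A(G)$. If $H$ were not pinched, then $G$ would be tame by Corollary~\ref{cor-refine} and Lemma~\ref{lem-exc}. So $H$ is pinched, and $v$ and $x$ lie in no ring. The graph $H_0$ has two components $R_1\ni u_1$ and $R_2\ni u_2$. By Grötzsch's theorem and the minimality of $H$, each contains a ring, say $T\subseteq R_1$ and $T'\subseteq R_2$. Since $H$ misses a bijection, $(*)$ shows that $u_1$ or $u_2$ lies in a ring. We may assume $u_1\in V(T)$, and we write $a=u_1$ and $w=u_2$.

Let $H'$ be a reduction at the other diagonal, with $v$ and $x$ identified to $z$. By Observation~\ref{obs-new} it is a chain, and its pieces are tame. It contains $a$, so it is not pinched. As above, $H'$ cannot be tame, and so it has a hinge by Lemma~\ref{lem-chain}.

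Each new triangle of $H'$ comes from a path $vpqx$ avoiding $a$ and $w$. It is disjoint from $T$, since for example $p\in V(T)$ would give a triangle $apv$. Suppose all new triangles of $H'$ are also disjoint from $T'$. Then the hinge is formed by two new triangles, and $z$ is a cutvertex. The first and last pieces have type $(2,0)$, so each side allows two colors at $z$. Thus $H'$ misses nothing, a contradiction.

Hence some path $vpqx$ as above meets $T'$. By the argument just used for $T$, this implies $w\notin V(T')$. By $(*)$ for $R_2$, all bijections missed by $H$ map $a$ to the same vertex. Therefore $G$ has type $(2,2)$, and so its excess is greater than four.

The subgraph formed by the rings, $\partial f$ and $vpqx$ has two faces other than $f$ and the rings. One has length eight and lies between $T$ and the cycle $avpqx$. The other has length at most eight and lies between $T'$ and $wvpqx$. The second is filled, as $w$ has degree at least three. By Lemma~\ref{lem-disk}, the first is not.

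So in $H'$, the ring $T$ is attached only by the edge $az$. Let $T^*$ be the last new triangle of $H'$. Every coloring of $T\cup T^*+az$ extends to the part of $H'$ between $T$ and $T^*$. By minimality, $T^*$ is the only new triangle, and the hinge is $T^*\cup T'$. Then $z$ has two available colors for every coloring of $T'$, and again $H'$ misses nothing.
\end{proof}

We borrow the following term from~\cite{BDKLY} and give it a narrower meaning. A \emph{quasi-edge} is a plane graph with two \emph{terminals} $a$ and $a'$ that get different colors in every coloring, and which is minimal with this property. We further require that its only triangles are possibly one facial triangle $T$ containing $a$ and possibly one facial triangle $T'$ containing $a'$. The terminals are regarded as precolored. A quasi-edge with two triangles is a piece.

\begin{lemma}\label{lem-quasi1}
A quasi-edge has no cutvertex. If it has at most one triangle and is not a single edge, then it has one $3$-face, one $5$-face and otherwise $4$-faces, and no face is incident with both terminals.
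\end{lemma}
\begin{proof}
By minimality, a cutvertex $z$ would separate the terminals. One side would force $z$ to have the color of its terminal. This contradicts $(*)$, after adding a pendant triangle at that terminal if necessary.

In the second claim, the terminals are non-adjacent, so $\mu\ge 8$. Add a pendant triangle at each terminal that lies in no triangle. Each addition increases $\mu$ by two, and the result is a piece, which has $\mu\le 10$. So exactly one triangle was added and originally $\mu=8$, which gives the face lengths. If both terminals were on one face, identifying them inside it would give a loopless plane multigraph with just two odd faces. Such a multigraph is $3$-colorable by Lemma~\ref{lem-flow}(i), a contradiction.
\end{proof}

\begin{lemma}\label{lem-quasi2}
Every quasi-edge $G$ satisfies $\mu(G)\le 8$.
\end{lemma}
\begin{proof}
Let $G$ be a counterexample with as few vertices as possible. It has two triangles, so it is a piece of excess four. Two rings joined by a single edge do not form a quasi-edge, so the rings are at distance at least two. Since $G$ misses two bijections, it has a $4$-face by Lemma~\ref{lem-base}.

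\smallskip\noindent\emph{Claim. Every safe diagonal contains exactly one terminal. If the diagonal is $\{a,w\}$, then $G-a$ contains a quasi-edge with terminals $w$ and $a'$.}

The deflation is $3$-colorable by Theorem~\ref{thm-plane}, so the diagonal is not $\{a,a'\}$, and a reduction $H$ is a quasi-edge with $\mu(H)\le 8$. Suppose $H$ is not pinched. Then it is not a single edge. If it has two triangles, then $\mu(G)\le\mu(H)$ by Corollary~\ref{cor-refine}. If it has one, then the faces of its inflation have length at most seven, and the other triangle of $G$ meets the boundary of the face containing it. Lemmas~\ref{lem-disk} and~\ref{lem-onetri} again give $\mu(G)\le\mu(H)$. So $H$ is pinched. As $H$ has no cutvertex, a vertex of the diagonal is isolated in $H_0$, and hence it is a terminal. This proves the claim.

\smallskip
By Lemma~\ref{lem-safe} and the claim, every $4$-face contains a terminal, and we may assume that a $4$-face $f=avwx$ has the safe diagonal $\{a,w\}$. The diagonal $\{v,x\}$ contains no terminal, so there is a path $vpqx$ avoiding $a$ and $w$. Let $D_a$ and $D_w$ be the regions avoiding $f$ that are bounded by $avpqx$ and $wvpqx$. The face $T$ lies in $D_a$. As $w$ has degree at least three, $D_w$ is not a face, so it contains $T'$. By Theorem~\ref{thm-five}, all faces in $D_a$ other than $T$ have length four. Also $a'\notin\{p,q\}$, since otherwise the same theorem would apply to $D_w$ and the excess would be zero.

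Hence all faces in $D_a$ contain $a$. Two of them cannot share an edge not incident with $a$, as this would force a vertex of degree two or another triangle. So each edge not incident with $a$ on the faces around $a$ lies on the $5$-cycle $wvpqx$. There are $2\deg(a)-1$ such edges, so $\deg(a)=3$. By symmetry, $T=avp$ and $apqx$ bounds a face.

The diagonal $\{a,q\}$ is safe. Otherwise $v$ and $q$ have a common neighbor $y$ inside $D_w$, and the path $vyq$ splits $D_w$ into regions bounded by $vyqxw$ and $vyqp$. The first is not a face, so it contains $T'$. The second is then a $4$-face with no terminal, which is impossible.

Let $B$ be the cycle $wvpqx$ together with the edges $av$, $ap$ and $ax$. Every coloring of $B$ gives $a$ the color of $w$ or of $q$. By the claim, $G-a$ contains quasi-edges $R$ from $w$ to $a'$ and $R'$ from $q$ to $a'$. By minimality, $G=B\cup R\cup R'$.

We show that $\mu(R\cup R')\le 8$. This is clear if both are single edges, so suppose $R$ is not. By Lemma~\ref{lem-quasi1}, $R$ contains $T'$, and the face of $R$ containing $a$ is not incident with $a'$. All other faces of $R$ are faces of $G$ by Theorem~\ref{thm-five}. So $R$ contains the boundaries of all faces of $G$ at $a'$. If $R'$ is a single edge, then $R'\subseteq R$. Otherwise $R'$ also contains these boundaries, so $\mu(R\cap R')\ge 8$, and (\ref{eq-mod}) applies.

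Finally, $B\cap(R\cup R')$ contains the non-adjacent vertices $w$ and $q$, so it has $\mu\ge 8$. As $\mu(B)=8$, equation (\ref{eq-mod}) gives $\mu(G)\le 8$.
\end{proof}

\section{Properties of $4$-critical toroidal graphs}

The first two lemmas of this section will also be used for the Klein bottle.

\begin{lemma}\label{lem-merid}
Let $G$ be a $4$-critical graph in the torus or the Klein bottle with a meridional triangle and no contractible triangle. Then $S(G)$ is listed in Theorem~\ref{thm-torus}. If $\mu(G)>4$, then $G$ has representativity one and no vertex lies in all meridional triangles.
\end{lemma}
\begin{proof}
Cutting along a meridional triangle $T$ gives a chain with the same faces. All multisets of excess $0$, $2$ or $4$ are listed, so assume $\mu(G)>4$. By Lemmas~\ref{lem-chain} and~\ref{lem-tame}, the chain has a hinge and at most one heavy piece. The hinge shows that the representativity is one. If no piece has excess four, then $S(G)$ is $\{6^k\}$ or $\{6^k,5,5\}$.

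Suppose a piece $P$ has excess four. Because of the hinge, the rest of $G$ realizes bijections of both parities between the rings of $P$. As $P$ has type $(2,2)$, it misses exactly one bijection of each parity. These are the two bijections that map some vertex $a$ to some vertex $a'$. So $P$ contains a quasi-edge $R$ with terminals $a$ and $a'$, and $R$ contains all edges of $P$ outside the rings. We have $\mu(R)\le 8<\mu(P)$. Adding a ring to $R$ increases $\mu$ only if it adds two vertices, so a ring of $P$ is pendant at $a$ or $a'$. By Lemma~\ref{lem-quasi1}, the faces of $P$ longer than four have lengths $\{8\}$ or $\{7,5\}$. Thus $S(G)$ is listed.

Finally, suppose that a vertex $u$ lies in all meridional triangles. Then the rings of every piece except one, say $P$, share a copy of $u$. Each hinge among these other pieces has a face containing a curve parallel to $T$ that meets $G$ only in $u$. Two such curves in different faces would make $u$ a cutvertex. So there is exactly one such hinge, and $P$ has excess four. The bijections of the other pieces fix $u$, so the vertices $a$ and $a'$ above are the two copies of $u$. The pendant ring of $P$ now gives a second such curve, a contradiction.
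\end{proof}

\begin{lemma}\label{lem-curve}
Let $G$ be a $4$-critical graph in the torus or the Klein bottle without contractible triangles. Then $G$ meets every meridional curve. If $G$ has no meridional triangle, then every reduction $H$ of $G$ has the following properties.
\begin{itemize}
\item[(i)] $H$ has no contractible triangle, and if it has a meridional one, then $\mu(H)\le 4$.
\item[(ii)] If $H$ is pinched, then the pinching curve is one-sided.
\end{itemize}
\end{lemma}
\begin{proof}
If $G$ avoided a meridional curve, it would lie in a cylinder. It would then have a plane drawing with at most two $3$-faces, contrary to Theorem~\ref{thm-plane}. Part (i) follows from Observation~\ref{obs-new} and Lemma~\ref{lem-merid}, since all meridional triangles of $H$ contain $u$.

In (ii), the curve is non-separating because $H$ is $2$-connected. If it is two-sided, then $H_0$ lies in a cylinder and is triangle-free. The non-adjacent vertices $u_1$ and $u_2$ get different colors in every coloring of $H_0$, contrary to Lemma~\ref{lem-quasi1}.
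\end{proof}

For the constructions we need three quasi-edges.

\begin{lemma}\label{lem-examples}
There are quasi-edges $R_1$, $R_2$ and $R_3$ with terminals at distance at least three such that
\begin{itemize}
\item $R_1$ has one triangle, and its other terminal is incident with a $4$-face;
\item $R_2$ has two triangles and $S(R_2)=\{5,5\}$;
\item $R_3$ has two triangles and $S(R_3)=\emptyset$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $B$ be the cycle $wvpqx$ with a vertex $a$ adjacent to $v$, $p$ and $x$. Obtain $R_1$ by adding a vertex $a'$ adjacent to $w$ and $q$. Identifying $a$ with $a'$ gives the wheel with five spokes, which is $4$-critical. So $R_1$ is a quasi-edge.

For $R_2$, take $B$ and a copy $B'$, and add the four edges between $\{w,q\}$ and $\{w',q'\}$. Draw $B$ inside and $B'$ outside the resulting $4$-cycle. Since $a$ has the color of $w$ or $q$, and similarly for $a'$, the terminals get different colors. When $a$ has color $0$, every pair of colors containing $0$ can appear on $(w,q)$ in $B$. After an edge of $B$ is deleted, some pair avoiding $0$ can appear, by the minimality of $R_1$. It follows that deleting any edge of $R_2$ allows both terminals to get color $0$.

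For $R_3$, let $K$ consist of three concentric cycles $T=tba$, $Y=tmt'rs$ and $T'=t'a'b'$, listed in the same direction. Quadrangulate each of the two $8$-faces of $K$ as follows. Insert a $10$-cycle and join it to the boundary by one edge at each corner, except for two edges at $m$. Match it to a second $10$-cycle inside it, and join alternate vertices of that cycle to a central vertex. Call the result $G$. In each of the two disks, a path through the interior between corners at boundary distance $d$ has length at least $d+2$. Moreover, no $6$-cycle in the disk contains the path $tmt'$.

In a coloring of $G$, the three cycles have the same value of $\delta$, say $3$. The path $L=atmt'a'$ then has $\delta(L)\in\{2,4\}$, so $a$ and $a'$ have different colors. Let $R_3\subseteq G$ be a quasi-edge with these terminals.

Subdivide an edge $e$ of $K$ twice. We can now color the subdivided $K$ with $\delta=3$ on all three cycles, with $\delta(L)=6$ if $e$ lies on $L$, and with $\delta(L)=0$ otherwise. This coloring extends to both disks by Lemma~\ref{lem-flow}(ii) with $\omega=0$. Hence $K\subseteq R_3$.

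By Lemma~\ref{lem-quasi2}, it remains to exclude a single $6$-face $F$ in $R_3$, say between $T$ and $Y$. Color $K$ with $\delta(T)=-3$, $\delta(Y)=\delta(T')=3$ and $\delta(tmt')=0$, so that $\delta(L)=0$. This coloring extends to the disk between $Y$ and $T'$. On the boundary of the other disk, exactly one edge is directed against the rest. It is $tm$ or $mt'$, as we choose, so we can choose it outside the boundary of $F$. By Lemma~\ref{lem-disk}(ii), the coloring extends to $R_3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-torus}]
In the torus, all non-contractible simple closed curves are meridional. By Lemma~\ref{lem-curve}, the drawing is $2$-cell. If $G$ has a triangle, Lemma~\ref{lem-merid} gives all the restrictions claimed.

Let $G$ be triangle-free. If a non-contractible curve met $G$ in just one vertex, cutting along it would give a triangle-free plane graph with two non-adjacent vertices that cannot get the same color. This contradicts Lemma~\ref{lem-quasi1}, so the representativity is at least two.

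We prove $\mu(G)\le 4$ by induction. By Theorems~\ref{thm-tw} and~\ref{thm-five}, $G$ has a $4$-face, and hence a reduction $H$. By Lemma~\ref{lem-curve} and the induction hypothesis, $H$ is not pinched and $\mu(H)\le 4$. Corollary~\ref{cor-refine} and Lemma~\ref{lem-exc} give $\mu(G)\le 4$.

It remains to realize the multisets. Examples for $\emptyset$, $\{5,5\}$ and $\{5,5,5,5\}$ exist by Theorem~\ref{thm-dp}. For the others, draw a quasi-edge $R$ in a cylinder, with one terminal at each end and all triangles non-contractible. Draw $j$ diamonds in the same way, with their tips at the ends. Glue these cylinders cyclically into a torus, identifying the end vertices. Each diamond forces its tips to have the same color, and ceases to do so when an edge is deleted. So the resulting graph is $4$-critical.

If $R$ is a single edge and $j\ge 1$, we get $\{8,6^{j-1}\}$. Now let $j\ge 0$. For $R_1$, with the second end of the cylinder placed in a $4$-face, we get $\{7,6^j,5\}$. For $R_2$ we get $\{6^{j+1},5,5\}$, and for $R_3$ we get $\{6^{j+1}\}$.
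\end{proof}

\section{Properties of $4$-critical graphs in the Klein bottle}

Suppose that a reduction $H$ of a $4$-critical graph is pinched in a $2$-cell face $g$, and that the pinching curve is one-sided. Cut along the curve, cap the hole by a disk, and identify the two copies of $u$ inside the cap. We call this \emph{untwisting}. It gives a drawing of $H$ in a surface of Euler genus smaller by one, where $g$ is replaced by two faces of total length $|g|$. A cycle of $H$ that comes from a path between $u_1$ and $u_2$ in $H_0$ changes from one-sided to two-sided, or conversely.

\begin{lemma}\label{lem-twist}
In this situation, suppose $g$ is clean and has length six. Then the faces arising from $g$ have length at most six, and at most two of them have length six.
\end{lemma}
\begin{proof}
The boundary of $g^*$ is a walk $C=u_1y_1z_1u_2vu_1y_2z_2u_2x$. Its opposite vertices $v$ and $x$ have degree at least three in the filling. Some coloring of the inflation does not extend to the filling. As $H$ is not $3$-colorable, we may assume that $u_1$, $u_2$, $v$, $x$ have colors $0$, $1$, $2$, $2$. So $C$ has exactly two backward edges, one on each path $u_1y_iz_iu_2$, and $\delta(C)=6$. By Lemma~\ref{lem-disk}(i), it suffices to exclude the face lengths $\{8\}$ and $\{7,5\}$. The first is excluded by Lemma~\ref{lem-disk}(ii), since no monotone subpath contains both $v$ and $x$.

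In the second case, assign $3$ to both odd faces. No cycle is overloaded. Take $P$, $Q$ and $\Lambda$ from Lemma~\ref{lem-flow}(ii) so that $\Lambda$ avoids the $7$-face. The cycle $Z$ obtained from $C$ by replacing $P$ by $Q$ surrounds the $7$-face. If it also surrounds the $5$-face, then $|Z|\ge 10$ and $|Q|\ge|P|\ge|\delta(P)|$, a contradiction.

So $\Lambda$ contains the $5$-face, and $|P|+|Q|\ge 5$. From $|Z|\ge 7$ we get $\delta(P)-3\le|Q|$, and therefore $3-\delta(P)\ge|Q|+2$. If $P$ has $\beta$ backward edges, this says that $|P|+|Q|\le 2\beta+1$. Hence $\beta=2$, $|P|=4$ and $|Q|=1$. Now $Z$ bounds the $7$-face, so $v$ or $x$ has degree two, a contradiction.
\end{proof}

A graph drawn in a surface is \emph{odd} if its cycles of odd length are exactly its one-sided cycles. In the projective plane, every non-bipartite $2$-cell drawing with even faces is odd. Euler's formula and the theorem of Youngs give the following fact.
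\begin{itemize}
\item[$(**)$] A connected $3$-colorable odd graph in the projective plane is either a single vertex, with $\mu=4$, or has $\mu\ge 6$.
\end{itemize}

Let $f$ be a $4$-face of a $4$-critical graph $G$. To each diagonal we associate a subgraph of $G$. If the vertices of the diagonal are adjacent, it is $\partial f$ plus the edge between them. Otherwise it is the inflation of a reduction. In both cases the subgraph forces different colors on the diagonal. Every coloring of $\partial f$ has a monochromatic diagonal, so the two subgraphs $K_1$ and $K_2$ satisfy
\begin{equation}\label{eq-cover}
G=K_1\cup K_2.
\end{equation}

The case $t=0$ of the next lemma is due to Gimbel and Thomassen~\cite{GT}.

\begin{lemma}\label{lem-proj}
Let $G$ be a $4$-critical graph with a $2$-cell drawing in the projective plane that has $t\le 2$ faces of length three. If $t\le 1$, then $G$ is a quadrangulation. If $t=2$, then all faces have length at most six and at most two have length six.
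\end{lemma}
\begin{proof}
Let $G$ be a smallest counterexample. Theorem~\ref{thm-ky} gives $\sum_f(|f|-5)\le-3$, so $G$ has a $4$-face $f$.

Consider a reduction $H$ at a diagonal of $f$. By Theorem~\ref{thm-five}, a $3$-face of $G$ arises from each $2$-cell $3$-face of $H^+$. So $H$ and $H^+$ have at most $t$ such faces. By Theorem~\ref{thm-plane}, $H$ does not lie in a disk. Thus its drawing is $2$-cell and satisfies the lemma.

Suppose $H$ is pinched. The pinching curve is non-separating, hence one-sided, and untwisting gives a plane drawing. By Theorem~\ref{thm-plane}, the pinched face has length six, $H$ has two $3$-faces, and all other faces have length at most five. The pinched face is then clean, and the others are faces of $G$. Lemma~\ref{lem-twist} shows that $G$ is not a counterexample.

So $H$ is not pinched. Suppose $H^+$ has exactly $t$ faces of length three. By Theorem~\ref{thm-five}, only faces of length at most four arise from them, and Corollary~\ref{cor-refine} applies to all other faces. This gives the conclusion for $t=0$ and $t=2$. The case $t=1$ cannot occur here, since $H$ would be a quadrangulation and $H^+$ would have an even number of $3$-faces.

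So $H^+$ has fewer than $t$ faces of length three, and $H^+=H$ is a quadrangulation. Its inflation is odd and has at most two $6$-faces, all other faces having length four. If there are two $6$-faces, then the vertices of the other diagonal have degree two in the inflation.

If the vertices of a diagonal are adjacent, then the two triangles they form with $\partial f$ are one-sided, as otherwise a vertex of $f$ would have degree two. The associated subgraph is again odd, with one $6$-face besides $f$. If $t=0$, both diagonals must be of this kind, so $G=K_4$ and its three faces have length four. Hence $t\ge 1$.

Let $K_1$ and $K_2$ be associated to the two diagonals. Add to each the fillings of those of its $6$-faces that contain no $3$-face of $G$. These fillings are quadrangulations, so $K_1$ and $K_2$ stay odd. We have $\mu(K_i)\le 8$, and $\mu(K_i)\le 6$ if $t=1$. Let $I=K_1\cap K_2$. If $I$ were connected, then by (\ref{eq-cover}) the cycles of $K_1$ and $K_2$ would generate the cycle space of $G$. Then $G$ would be odd, contrary to $t\ge 1$.

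So $I$ is disconnected, and $\mu(I)\ge 10$ by $(**)$. If $\mu(K_1)=\mu(K_2)=8$, then $\partial f$ is a component of $I$, and $\mu(I)\ge 12$. By (\ref{eq-mod}), $\mu(G)\le 4$, and $\mu(G)\le 2$ if $t=1$. On the other hand, $\mu(G)$ equals $4-t$ plus the excess of the faces longer than four. So $t=2$ and this excess is at most two, and $G$ is not a counterexample.
\end{proof}

\begin{corollary}\label{cor-noncell}
Let $G$ be a $4$-critical graph in the Klein bottle without contractible triangles. If the drawing is not $2$-cell, then it is obtained from a quadrangulation of the projective plane by adding a crosscap to one face.
\end{corollary}
\begin{proof}
The graph avoids a non-contractible simple closed curve, which is not meridional by Lemma~\ref{lem-curve}. So $G$ lies in a Möbius strip. Capping the strip gives a drawing in the projective plane with at most one $3$-face. It is $2$-cell by Theorem~\ref{thm-plane}, and Lemma~\ref{lem-proj} applies.
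\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-klein}]
By Lemma~\ref{lem-merid}, we may assume that $G$ has no meridional triangle. The multisets listed for this case are exactly those of even excess that satisfy one of the following:
\begin{itemize}
\item the excess is at most four;
\item the excess is six and all elements are at most seven;
\item all elements are at most six and at most four of them equal six.
\end{itemize}
Call them \emph{admissible}. The replacements described in Corollary~\ref{cor-refine} preserve admissibility. Let $G$ be a smallest counterexample, so that $\mu(G)\ge 6$.

Suppose $G$ has no $4$-face. By Theorems~\ref{thm-tw} and~\ref{thm-five}, $G=W_n$ for some $n$, and $\sum_f(|f|-5)=2$. If $n\le 2$, then $\mu(G)\le 6$ and $S(G)$ is admissible. If $n\ge 3$, then $G$ has two disjoint diamonds, in each of which one tip and both non-tip vertices have degree three. Consider the face between the two diamond edges at that tip. Five consecutive vertices of its boundary walk lie in the diamond, so it is not a $5$-face. As no face is longer than seven, the two diamonds give different faces. Hence $S(G)=\{6,6,5^{2n-2}\}$, which is admissible. So $G$ has a $4$-face $f$.

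A \emph{band of length $\ell$} is a connected odd subgraph of $G$ in which one face is an open Möbius strip with a boundary walk of length $\ell$, and all other faces are $4$-faces of $G$. Replacing the Möbius strip by a disk draws the band in the projective plane, and shows that it has $\mu=\ell$. A band is a proper subgraph of $G$, so it is $3$-colorable. Hence $\ell\ge 6$, and $(**)$ applies to its connected subgraphs. Within the band and its $4$-faces, the boundary walk is homotopic to an odd cycle traversed twice. Therefore, if $\ell=6$, this walk is monotone in every coloring.

\smallskip\noindent\emph{Claim. Each diagonal $\{u_1,u_2\}$ of $f=u_1vu_2x$ satisfies one of the following.}
\begin{itemize}
\item[(A)] \emph{Its associated subgraph is contained in a band of length six.}
\item[(B)] \emph{Its reduction $H$ is pinched, and untwisting turns $H$ into a quadrangulation.}
\end{itemize}

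If $u_1$ and $u_2$ are adjacent, then the triangles $u_1vu_2$ and $u_1xu_2$ do not separate the surface, since the drawing is $2$-cell and no clique separates $G$. So they are one-sided, and (A) holds. Otherwise, consider the reduction $H$.

Suppose its drawing is $2$-cell. Then $S(H)$ is admissible, by Lemma~\ref{lem-curve}(i) or by the choice of $G$. By Corollary~\ref{cor-refine}, $H$ is pinched, and by Lemma~\ref{lem-curve}(ii) we can untwist it. Only the two new faces can be triangles. If both are, then Lemmas~\ref{lem-twist} and~\ref{lem-proj} show that $G$ has no face longer than six and at most $2+2$ faces of length six. As $G$ is a counterexample, at most one is a triangle, and Lemma~\ref{lem-proj} gives (B).

Suppose the drawing of $H$ is not $2$-cell, so that Corollary~\ref{cor-noncell} describes it. All its faces are bounded by cycles, so it is not pinched. An edge of $H^+$ not in $H$ would have to pass through the crosscap, by Observation~\ref{obs-new}. Then $H^+$ would be $2$-cell with excess two, and Corollary~\ref{cor-refine} would give $\mu(G)\le 2$. So $H^+=H$, and all faces of the inflation have length four or six. Adding the fillings of its $2$-cell faces gives a band of length at most six. This proves the claim.

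\smallskip
In case (A), we replace the associated subgraph by the band. In case (B), $H_0$ is a band of length eight, and $u_1$ and $u_2$ occur once each on its boundary walk, in opposite positions. The associated subgraph $H_0\cup\partial f$ then has $\mu=8$, and $v$ and $x$ have degree two in it. Let $K_1$ belong to $\{u_1,u_2\}$, let $K_2$ belong to $\{v,x\}$, and let $I=K_1\cap K_2$. By (\ref{eq-cover}), $G=K_1\cup K_2$. Up to symmetry, there are three cases.

\smallskip\noindent\emph{Both diagonals satisfy (A).} For $J\subseteq G$, let $\lambda(J)$ be $2|E(J)|$ minus four times the number of $4$-faces of $G$ whose boundaries lie in $J$. Then $\lambda(G)=\sum S(G)$ and $\lambda(G)+\lambda(I)\le\lambda(K_1)+\lambda(K_2)=12$. The face of $I$ containing the Möbius face of $K_1$ shows that $\lambda(I)\ge 4$. So $\sum S(G)\le 8$, contrary to $\mu(G)\ge 6$.

\smallskip\noindent\emph{Both diagonals satisfy (B).} Then $\partial f$ is a component of $I$. By (\ref{eq-mod}), $\mu(I)=16-\mu(G)\le 10$, so $I=\partial f$ by $(**)$. Thus the band $K_2-\{u_1,u_2\}$ meets $K_1$ only in $v$ and $x$. It lies in the $2$-cell face of $K_1$ of length twelve, on whose boundary $v$ and $x$ occur once each. Hence it is drawn in a disk. This is impossible, since a band contains a one-sided cycle.

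\smallskip\noindent\emph{The diagonal $\{u_1,u_2\}$ satisfies (B) and $\{v,x\}$ satisfies (A).} The untwisted drawing of $H$ is odd. So any path from $u_1$ to $u_2$ in $H_0$ forms, together with $u_1vu_2$, a two-sided cycle of odd length or a one-sided cycle of even length. The odd graph $K_2$ has no such cycle. Hence $u_1$ and $u_2$ lie in different components of $I-\{v,x\}$. We have
$$\mu(I-\{v,x\})=\mu(I)=14-\mu(G)\le 8.$$
By $(**)$, it follows that $I=\partial f$ and $\mu(G)=6$.

Thus $G$ is the union of the bands $H_0$ and $K_2$, which share only $u_1$ and $u_2$. The colorings of $H_0$ give these vertices different colors, so those of $K_2$ must give them the same color. They are therefore opposite on the monotone boundary walk of $K_2$. The faces of $G$ that belong to neither band are bounded by the two halves of this walk, of length three each, and the two halves of the boundary walk of $H_0$, of length four each. Their excess is six, so $S(G)=\{7,7\}$. This multiset is admissible, which is the final contradiction.

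\smallskip
For the examples, let $M$ be the Grötzsch graph, a $4$-critical triangle-free quadrangulation of the projective plane. Reversing the untwisting at a vertex of $M$ merges two faces and gives $\{8\}$.

For an edge $e=yz$, the graph $M-e$ lies in a Möbius strip with a boundary walk of length six, on which $y$ and $z$ are opposite. Let $D$ be $M-e$ with a pendant edge $zz'$. Its boundary walk has length eight, with $y$ and $z'$ opposite. Replacing an edge of a $4$-critical graph by $D$, attached at $y$ and $z'$, is the Hajós construction, so it preserves $4$-criticality. Replacing one edge of $M$ gives $\{7,7\}$.

Finally, as suggested in~\cite{DKT4}, start from the plane graph $W_{m+1}$, which has four $3$-faces and $2m$ faces of length five. Replace two disjoint edges that each lie in two triangles by copies of $D$. The result is triangle-free and realizes $\{6^4,5^{2m}\}$.
\end{proof}

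\end{document}
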